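\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\A}{\mathbb A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\db}{\overline\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Filling generic submanifolds by pseudoholomorphic discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent Abstract. We prove that small pseudoholomorphic discs attached to a smooth real hypersurface $E$ of an almost complex manifold fill a one-sided neighborhood of a point $p$ if and only if $E$ is not Levi-flat near $p$ and contains no complex hypersurface through $p$. In arbitrary codimension we give a necessary and sufficient condition for filling a wedge in the real analytic category. In the smooth category we give a sufficient condition which extends Tumanov's theorem on minimal submanifolds.

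\section{Introduction}

Discs with boundaries on a real submanifold were brought into complex analysis by Bishop \cite{Bi}, and their pseudoholomorphic counterparts into symplectic geometry by Gromov \cite{Gr}. The basic local question about such discs is whether they sweep out an open set adjacent to the submanifold. We study this question for an arbitrary almost complex structure.

Let $(M,J)$ be an almost complex manifold of complex dimension $n$. Let $E=\{\rho=0\}$ be a submanifold of codimension $d\ge1$ which is \emph{generic}, that is, $TE+JTE=TM$, and put $HE=TE\cap JTE$. A \emph{Bishop disc} of $E$ is a $J$-holomorphic map of the unit disc $\D$, continuous on $\overline\D$, which sends $b\D$ to $E$. A \emph{wedge} at $p\in E$ is a set $\{z\in U':\rho(z)\in\Gamma\}$, where $U'$ is a neighborhood of $p$ and $\Gamma\subset\R^d\setminus\{0\}$ is a nonempty open cone. We say that the Bishop discs \emph{fill a wedge at $p$} if, for every neighborhood $U$ of $p$, those contained in $U$ cover some wedge at $p$. For $d=1$ a wedge is a one-sided neighborhood.

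Our first result settles the case of hypersurfaces.

\begin{theorem}\label{hyp}
Let $E$ be a $C^\infty$ real hypersurface in an almost complex manifold $(M,J)$ and let $p\in E$. The Bishop discs of $E$ fill a one-sided neighborhood of $p$ if and only if $E$ contains no $J$-complex hypersurface through $p$ and the Levi form of $E$ does not vanish identically in any neighborhood of $p$.
\end{theorem}

The closest earlier result is due to Sukhov and Tumanov \cite{ST2}, who had first treated $n=2$ in \cite{ST1}. They obtained the filling when $E$ contains no $J$-complex hypersurface through $p$ and the zero set of the Levi form has empty interior, and they asked for a weaker hypothesis on the Levi form. Some hypothesis is needed. Ivashkovich and Rosay \cite{IR} found a Levi-flat hypersurface containing no $J$-complex hypersurface, and Kruzhilin and Sukhov \cite{KS} proved that a Levi-flat hypersurface contains its small Bishop discs. Theorem \ref{hyp} gives the weakest possible hypothesis.

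The two obstructions in Theorem \ref{hyp} are instances of a single one. A \emph{flat leaf} of a generic submanifold $E$ is a submanifold $Y\subset E$ such that, at every $q\in Y$, we have $H_qE\subset T_qY$ and the vector valued Levi form of $E$ vanishes. The flat leaves of a hypersurface are its $J$-complex hypersurfaces and its Levi-flat open subsets.

\begin{theorem}\label{analytic}
Let $(M,J)$ be real analytic, let $E$ be a real analytic generic submanifold of any codimension, and let $p\in E$. The Bishop discs of $E$ fill a wedge at $p$ if and only if no germ at $p$ of a generic submanifold $E'\supset E$ of positive codimension has a flat leaf through $p$. The ``only if'' part holds in the $C^\infty$ category as well.
\end{theorem}

For smooth data we have a sufficient condition. It is stated in terms of an overdetermined linear differential equation along curves tangent to $HE$; see Definition \ref{singular}.

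\begin{theorem}\label{smooth}
Let $E$ be a $C^\infty$ generic submanifold of an almost complex manifold. Suppose that there are arbitrarily short CR curves starting at $p$ which are not Levi singular. Then the Bishop discs of $E$ fill a wedge at $p$.
\end{theorem}

Recall that $E$ is \emph{minimal} at $p$ if no submanifold $Y\subset E$ of smaller dimension through $p$ satisfies $HE|_Y\subset TY$. For integrable $J$, minimality is equivalent to the extension of CR functions to wedges, by the work of Tr\'epreau \cite{Tr1}, Tumanov \cite{Tu1}, and Baouendi and Rothschild \cite{BR}. In that case minimality implies the hypothesis of Theorem \ref{smooth}, so we recover Tumanov's filling theorem for $C^\infty$ submanifolds. For general $J$ and $d\ge2$, the closest result we know is the theorem of \cite{KS} that, when the Levi form is nonzero, the discs sweep out a submanifold with boundary $E$.

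For $C^\infty$ data and $d\ge2$ we do not obtain a necessary and sufficient condition. Examples 1 and 2 show that no such condition can be read from the infinite jet of $J$ along $E$, and that analyticity cannot be dropped from Theorem \ref{analytic}. Example 1 also shows that minimality is not necessary when $d\geq 2$.

The proofs concern the space $V$ spanned by the directions of small Bishop discs at $p$. We solve the Bishop equation in dilation invariant norms, so that a chain of many small discs can be glued into a single disc. The resulting discs are smooth up to the boundary and uniformly small, but they need not be small in $C^1$. Gluing transports $V$ along CR curves, which leads to Theorems \ref{hyp} and \ref{smooth}. In the analytic case we also enlarge $E$, one dimension at a time, without enlarging $V$.

Several ideas come from earlier work. The reduction to the directions of discs at one point is that of \cite{Tu1,ST1,ST2}. Our adjoint equation plays the role of the conormal lifts of \cite{BRT}, and transport along CR curves is modeled on Tr\'epreau \cite{Tr2} and Tumanov \cite{Tu2}. The enlargement of $E$ uses the approximate solution of Riemann--Hilbert problems familiar from Poletsky's theory \cite{Po}; see \cite{CST,BK} for almost complex versions. The function spaces are of the kind used in \cite{He} and \cite{LL}.

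\section{Preliminaries}

All objects are $C^\infty$ unless stated otherwise, and $C$ denotes various constants.

\subsection{The Levi form and CR curves}

For a real or vector valued function $u$ on $M$ put
$$\theta_u=J^*du,\qquad \omega_u(X,Y)=\tfrac12\bigl(d\theta_u(X,Y)+d\theta_u(JX,JY)\bigr).$$
The Levi form of $u$ is $L(u)(X)=-\omega_u(X,JX)$. If $f$ is a $J$-holomorphic map of the variable $\zeta=s+it$, then $\Delta(u\circ f)=L(u)(f_s)$; see \cite{IR}. The Levi form of $E$ is the restriction of $L(\rho)$ to $HE$. By polarization, it vanishes at $q$ exactly when $\omega_\rho$ vanishes on $H_qE$.

\begin{definition}\label{singular}
A CR curve is a piecewise smooth curve $\gamma:[0,1]\to E$ tangent to $HE$. It is Levi singular if there is a nonzero, continuous, piecewise smooth row vector $c(\tau)\in\R^d$ such that
\begin{equation}\label{sing}
c'\,\theta_\rho(X)+c\,\omega_\rho(\gamma',X)=0\qquad\text{for all }X\in T_{\gamma(\tau)}E .
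\end{equation}
\end{definition}

If $g$ is an invertible matrix function, then $\omega_{g\rho}(X,Y)=g\,\omega_\rho(X,Y)+dg(X)\theta_\rho(Y)$ for $X\in HE$ and $Y\in TE$. Hence the definition does not depend on $\rho$.

The next lemma is a local form of Sussmann's orbit theorem \cite{Su}.

\begin{lemma}\label{orbit}
For every $\varepsilon>0$, the set of endpoints of CR curves of length less than $\varepsilon$ starting at $p$ contains a submanifold $Y\ni p$ with $HE|_Y\subset TY$.
\end{lemma}

\begin{proof}
Take a frame $(X_j)$ of $HE$ with $|X_j|\le1$. Consider all maps
$$\Pi(t_1,\dots,t_k)=e^{t_kX_{j_k}}\cdots e^{t_1X_{j_1}}p,\qquad \textstyle\sum|t_i|<\delta,$$
and let $r(\delta)$ be the largest rank that occurs. Choose $\delta<\varepsilon$ with $r(\delta/2)=r(\delta)$. Take a point with $\sum|t_i|<\delta/2$ where this rank is attained, and append the same flows in reverse. We get a map $\Pi$ of rank $r(\delta)$ at a point which is sent to $p$. By the rank theorem its local image is a submanifold $Y$. Appending one more flow cannot raise the rank, so every $X_j$ is tangent to $Y$.
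\end{proof}

{\bf Remark 1.} Suppose $J$ is integrable, so that $\omega_\rho=d\theta_\rho$. Let $\xi$ be the variation field, along a Levi singular curve, of a family of CR curves starting at $p$. Then (\ref{sing}) says that $c\,\theta_\rho(\xi)$ is constant, hence zero. So the endpoint map of the family is not a submersion to $E$. If $E$ is minimal at $p$, then the map $\Pi$ above is a submersion, and the hypothesis of Theorem \ref{smooth} holds. Levi singular curves are thus a modification of the singular curves of a distribution \cite{Mo}.

\subsection{Adapted coordinates}

Local coordinates $z\in\C^n$ are \emph{adapted} to $E$ if $p=0$, $J(0)=i$, and
$$E=\R^n+iW,$$
where $W\subset\R^n$ is a subspace of dimension $n-d$. To obtain them, normalize $J(p)$ and $T_pE$ by a linear change, and then flatten $E$ by a map tangent to the identity. They are real analytic if the data are.

Put $\theta=\theta_{\Im z}=\Im\circ J$, $\omega=\omega_{\Im z}$ and $\sigma=d\theta-\omega$. These forms take values in $\R^n$, and
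\begin{equation}\label{types}
\omega(JX,Y)=-\omega(X,JY),\qquad \sigma(JX,Y)=\sigma(X,JY).
\end{equation}
The functions $c\Im z$, with row vectors $c\in W^\perp$, define $E$. So (\ref{sing}) becomes $c'\theta+c\,\omega(\gamma',\cdot)=0$ on $TE$, with $c(\tau)\in W^\perp$.

For $q\in E$ near $0$, the map $\Lambda_q=\theta_q+i\Im$ is invertible and satisfies $\Lambda_qJ(q)=i\Lambda_q$. It sends $\R^n$ onto $\R^n$ and $H_qE$ onto $W+iW$. Therefore, with $H'_q=H_qE\cap\R^n$,
\begin{equation}\label{split}
H_qE=H'_q\oplus J(q)H'_q,\qquad T_qE=\R^n+H_qE .
\end{equation}

We use the following regularity theorem; see \cite{IS} and \cite[Chapter 4 and Appendix B]{MS}.

\medskip\noindent
{\bf (R)} \emph{Let a pseudoholomorphic half-disc be of class $C^0\cap W^{1,2}$ up to the diameter, and let it map the diameter to a smooth totally real submanifold of maximal dimension. Then it is smooth up to the diameter. For a fixed structure and submanifold, a uniformly convergent sequence of such maps converges with all derivatives on smaller half-discs.}

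\medskip\noindent
By passing to graphs, we may apply (R) to boundary conditions that depend smoothly on the boundary point.

\section{Bishop discs and the Bishop equation}

\subsection{The Bishop equation on the half-plane}

Let $\HH=\{\zeta=s+it:t>0\}$. We identify $\overline\HH\cup\{\infty\}$ with $\overline\D$. Thus smoothness on $\overline\D$ includes smoothness in $-1/\zeta$ near $\infty$.

Besides the Cauchy--Riemann equation $f_t=J(f)f_s$, we will need a larger system. We therefore consider
\begin{equation}\label{system}
F_t=B(F)F_s,
\end{equation}
where $B$ is a smooth function near $0\in\C^N$ with values in the $\R$-linear maps of $\C^N$, and $B(0)=i$. With $A=(I+iB)/2$ we have $A(0)=0$, and (\ref{system}) reads
$$\cD F:=\db F-A(F)F_s=\tfrac i2\bigl(F_t-B(F)F_s\bigr)=0 .$$

Let $\cG$ be the Lorentz space $L^{2,1}(\HH)$. It is a Banach lattice contained in $L^2$, in which test functions are dense and dominated convergence holds. Let $\cX$ be the space of $F\in C(\overline\D)$ with $\nabla F\in\cG$, normed by $\|F\|=\sup|F|+\|\nabla F\|_\cG$. It contains $C^1(\overline\D)$. Both this norm and the system (\ref{system}) are invariant under the maps $\zeta\mapsto\lambda\zeta+h$ with $\lambda>0$ and $h\in\R$. Put
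$$Tg(\zeta)=\frac1\pi\iint_\HH\Bigl(\frac{g(\tau)}{\zeta-\tau}+\frac{\overline{g(\tau)}}{\zeta-\bar\tau}\Bigr)dA(\tau),\qquad
Kv(\zeta)=\frac1\pi\int_\R\frac{v(s)\,ds}{s-\zeta}.$$
The operator $T:\cG\to\cX$ is bounded. Indeed, $1/|\zeta|$ belongs to the dual space $L^{2,\infty}$, and Calder\'on--Zygmund operators are bounded on $L^{2,1}$ by interpolation. We have $\db Tg=g$, $\Im Tg=0$ on $\R$, and $Tg(\infty)=0$. For $v\in C_c^\infty(\R,\R^N)$, the function $Kv$ is holomorphic, is smooth on $\overline\D$, vanishes at $\infty$, and has imaginary part $v$ on $\R$. We write $\|v\|=\|Kv\|$.

\begin{lemma}\label{solve}
There is $\delta>0$ such that, if $|P|+\|v\|<\delta$, then (\ref{system}) has a unique solution $F=F_{P,v}$ with $\|F\|\le2\delta$ and
\begin{equation}\label{bc}
F(\infty)=P,\qquad \Im F=\Im P+v\ \text{ on }\R .
\end{equation}
It is a Lipschitz function of $(P,v)$, and $\|F-P\|\le2\|v\|$. If $G$ satisfies (\ref{bc}) and $\|G\|\le2\delta$, then
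\begin{equation}\label{stab}
\|G-F_{P,v}\|\le C\|\cD G\|_\cG .
\end{equation}
\end{lemma}

\begin{proof}
Every $G\in\cX$ satisfying (\ref{bc}) has the form
$$G=P+Kv+T(A(G)G_s)+T\cD G,$$
because the difference of the two sides is holomorphic, real on $\R$, and zero at $\infty$. For small $F$ and $G$ we have
\begin{equation}\label{quad}
\|A(F)F_s-A(G)G_s\|_\cG\le C(\|F\|+\|G\|)\|F-G\| .
\end{equation}
Choose $\delta$ so that $F\mapsto T(A(F)F_s)$ has Lipschitz constant $1/2$ on the ball of radius $2\delta$. All the assertions follow from the contraction principle and the identity $F_{P,0}\equiv P$.
\end{proof}

From now on the data are taken so small that every map to which we apply (\ref{stab}) has norm at most $2\delta$.

Fix adapted coordinates and let $\cV=C_c^\infty(\R,W)$. For $B=J$, $q\in E$ and $v\in\cV$, denote the solution by $f_{q,v}$. It is a Bishop disc of $E$.

\begin{lemma}\label{reg}
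The disc $f_{q,v}$ is smooth on $\overline\D$. If $v$ ranges in a finite dimensional subspace of $\cV$, then $(q,v)\mapsto f_{q,v}$ is a smooth map to $C^{k,1/2}(\overline\D)$ for every $k$. This map is real analytic if $J$ is.
\end{lemma}

\begin{proof}
The Dirichlet integral is conformally invariant, so $f=f_{q,v}$ belongs to $C(\overline\D)\cap W^{1,2}(\D)$. By (R) it is smooth.

Linearize the Cauchy--Riemann equation at $f$, in the coordinate of $\D$. We get an operator to $C^{k-1,1/2}(\overline\D)$ from the space of $\xi\in C^{k,1/2}(\overline\D)$ which are real on $b\D$ and vanish at $\infty$. It is Fredholm of index zero, since it is homotopic through elliptic boundary problems to the corresponding problem for $\db$. An element $\xi$ of its kernel lies in $\cX$ and satisfies $\xi=T(A(f)\xi_s+(\partial_\xi A)f_s)$. Hence $\|\xi\|\le\|\xi\|/2$ and $\xi=0$. So the smooth, or analytic, implicit function theorem applies. The solutions it gives are the discs $f_{q,v}$, by the uniqueness in Lemma \ref{solve}.
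\end{proof}

\subsection{Directions of discs}

Let $f$ be a $J$-holomorphic disc, smooth on $\overline\D$, with $f(\infty)=0$ and with real boundary values near $\infty$. Since $J(0)=i$, we have
$$f(\zeta)=-\nu(f)/\zeta+O(|\zeta|^{-2}),\qquad \nu(f)\in\R^n .$$
The inner normal derivative of $f$ at $\infty$, that is, the derivative of $f(i/r)$ at $r=0$, equals $i\nu(f)$. Put $f_v=f_{0,v}$ and $\nu(v)=\nu(f_v)$. The subspace
$$V=\operatorname{span}\{\nu(v):v\in\cV,\ \|v\|<\varepsilon\}\subset\R^n$$
can only decrease as $\varepsilon$ decreases, so it is the same for all small $\varepsilon$. We fix such an $\varepsilon$.

The following criterion is standard; compare \cite{Tu1,ST2}.

\begin{proposition}\label{fill}
Let $f^{q,\lambda}$ be a smooth family of Bishop discs with $f^{q,\lambda}(\infty)=q$, where $q\in E$ is near $p$ and $\lambda$ is near $\lambda_0\in\R^d$. Suppose that the inner normal derivative of $\rho\circ f^{p,\lambda}$ at $\infty$, as a function of $\lambda$, has rank $d$ at $\lambda_0$. Then these discs cover a wedge at $p$.
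\end{proposition}

\begin{proof}
Choose a retraction $\pi$ onto $E$, so that $(\pi,\rho)$ is a coordinate system. As $r\downarrow0$, the maps
$$(q,\lambda)\mapsto\bigl(\pi(z),\rho(z)/r\bigr),\qquad z=f^{q,\lambda}(i/r),$$
converge in $C^1$ to a map which is a local diffeomorphism at $(p,\lambda_0)$. Hence, for all small $r$, their images contain a fixed set $E_0\times\mathbb B$. Here $E_0$ is a neighborhood of $p$ in $E$, and $\mathbb B$ is a ball whose closure does not contain $0$. So the discs cover the sets $\{\pi\in E_0,\ \rho\in r\mathbb B\}$, whose union contains a wedge.
\end{proof}

{\bf Example 1.} In $\C^3$ put $\varrho=\Im z_2-|z_1|^2$ and $E=\{\varrho=0,\ \Im z_3=0\}$. Given a function $\psi(z_1,z_2)$, let $J_\psi$ be the structure whose $(1,0)$-forms are spanned by $dz_1$, $dz_2$ and $dz_3-\psi\,d\bar z_1$. Its discs are given by
$$\db z_1=\db z_2=0,\qquad \db z_3=\psi\,\overline{\partial z_1}.$$
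For $\psi=0$ all Bishop discs lie in $\{\Im z_3=0\}$.

Now let $\psi=\psi_0(\varrho)$, where $\psi_0(0)=0$ and $\psi_0>0$ on $(0,\infty)$. For $\lambda\in\C\setminus\{0\}$ put $m(x)=\int_0^x\psi_0(|\lambda|^2(1-y))\,dy$. On the unit disc consider
$$z_1=\lambda(\zeta-1),\qquad z_2=2i|\lambda|^2(1-\zeta),$$
$$z_3=\bar\lambda\,m(|\zeta|^2)/\zeta+m(1)(\lambda\zeta-2\Re\lambda).$$
Then $\varrho=|\lambda|^2(1-|\zeta|^2)$, and this is a Bishop disc with $z(1)=0$. The inner normal derivative of $(\varrho,\Im z_3)$ at $1$ is $2(|\lambda|^2,-m(1)\Im\lambda)$. Since $m(1)>0$ depends only on $|\lambda|$, this function of $\lambda$ has rank two when $\Re\lambda\ne0$. The Heisenberg translations in $(z_1,z_2)$ and the real translations in $z_3$ preserve $J_\psi$ and act transitively on $E$. By Proposition \ref{fill}, the Bishop discs fill a wedge at $0$.

On the other hand, $J_\psi$ is standard on $E$, so the slices $E\cap\{z_3=\text{const}\}$ show that $E$ is nowhere minimal. For $\psi_0(\varrho)=\varrho^2$ the example is real analytic, and all CR curves are Levi singular. If $\psi_0$ is flat at $0$, then $J_\psi$ and $J_0$ have the same infinite jet along $E$, although the discs fill a wedge only for $J_\psi$.

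\section{Infinitesimal analysis of the Bishop equation}

\subsection{The adjoint equation}

Put $\Omega(X,Y)=(\partial_XJ)Y-(\partial_YJ)X$, so that $d\theta=\Im\Omega$. Every $\R$-linear map $\alpha:\C^n\to\R^n$ has the form $\alpha Y=\Im(aY)$ for a unique complex matrix $a$. Along a disc $f$ we consider the linear equation
\begin{equation}\label{adj}
\alpha_t=\alpha_sJ(f)+\alpha\,\Omega(f_s,\cdot).
\end{equation}
For any constant $\kappa>0$, the pair $F=(f,\kappa a)$ then satisfies a system (\ref{system}), with $B$ independent of $\kappa$ and $B(0)=i$. In the rest of this section $F_{P,v}$ refers to this system. Here $P=(q,\kappa b)$, where $q\in E$ and $b$ is a real matrix, and the boundary data are $(v,0)$ with $v\in\cV$. Thus the first component of $F_{P,v}$ is $f_{q,v}$, and $a$ is real on $\R$.

Fix $\kappa$ so that $P_0=(0,\kappa I)$ satisfies $|P_0|<\delta/2$, and decrease $\varepsilon$ if necessary. Write $F_{P_0,v}=(f_v,\kappa a_v)$.

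\begin{lemma}\label{var}
For $u,v\in\cV$ with $\|v\|<\varepsilon$, the derivative of $\nu$ at $v$ in the direction $u$ is
$$d\nu_v(u)=\frac1\pi\int_\R a_v(s)u(s)\,ds .$$
\end{lemma}

\begin{proof}
Let $f=f_v$, and let $\xi$ be the derivative of $f_{v+\lambda u}$ at $\lambda=0$. Then $\xi_t=J(f)\xi_s+(\partial_\xi J)f_s$. Together with (\ref{adj}) this gives
$$(\alpha\xi)_t-(\alpha J(f)\xi)_s=0 .$$
On $\R$ we have $\alpha\xi=a_vu$. Integrating over the half-disc of radius $R$, we get
$$\int_{-R}^Ra_vu\,ds=\int_0^\pi\alpha\bigl(\sin\vartheta-J(f)\cos\vartheta\bigr)\xi\;R\,d\vartheta,\qquad \zeta=Re^{i\vartheta}.$$
As $R\to\infty$ we have $\alpha\to\Im$, $J(f)\to i$ and $\zeta\xi\to-d\nu_v(u)$. So the integrand on the right tends uniformly to $\Im(i\,d\nu_v(u))=d\nu_v(u)$.
\end{proof}

It follows that the image of $d\nu_v$ is
$$V_v=\sum_{s\in\R}a_v(s)W\subset V .$$
In particular $W=V_0\subset V$. Since $\nu(0)=0$, integration along rays shows that the spaces $V_v$ with $\|v\|<\varepsilon'$ span $V$, for every $\varepsilon'\le\varepsilon$.

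\subsection{Gluing}

\begin{lemma}\label{glue}
Let $F=F_{P,v}$. Put either $\mu_k(\zeta)=\zeta-k$ and $Q=P$, or $\mu_k(\zeta)=k\zeta$ and $Q=F(0)$. Let $\Phi=F_{Q,v'}-Q$. Then
$$\|F_{P,\,v+v'\circ\mu_k}-F-\Phi\circ\mu_k\|\to0\qquad\text{as }k\to\infty .$$
\end{lemma}

\begin{proof}
Put $\Phi_k=\Phi\circ\mu_k$ and $G=F+\Phi_k$. Then $G$ satisfies (\ref{bc}) with the data $P$ and $v+v'\circ\mu_k$. Both $F$ and $Q+\Phi_k$ solve (\ref{system}), so
$$\cD G=[A(F)-A(G)]F_s+[A(Q+\Phi_k)-A(G)](\Phi_k)_s .$$
Changing the variable in the second term, we obtain
$$\|\cD G\|_\cG\le C\bigl\|\,|\Phi_k|\,|F_s|\,\bigr\|_\cG+C\bigl\|\,|F\circ\mu_k^{-1}-Q|\,|\Phi_s|\,\bigr\|_\cG .$$
In both cases $\Phi_k\to0$ and $F\circ\mu_k^{-1}\to Q$ boundedly and pointwise on $\HH$. Dominated convergence and (\ref{stab}) complete the proof.
\end{proof}

Note that $\|v+v'\circ\mu_k\|\le\|v\|+\|v'\|$.

\begin{proposition}\label{full}
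If $V=\R^n$, then the Bishop discs of $E$ fill a wedge at $p$.
\end{proposition}

\begin{proof}
Suppose $V_v\ne\R^n$. There is an arbitrarily small $v'$ with $V_{v'}\not\subset V_v$. Put $v_k=v+v'(\cdot-k)$. By Lemma \ref{glue}, $a_{v_k}(s)\to a_v(s)$ and $a_{v_k}(s+k)\to a_{v'}(s)$ for every $s$. Hence $\dim V_{v_k}>\dim V_v$ for large $k$.

Starting from $v=0$, after at most $d$ steps we find an arbitrarily small $v$ with $V_v=\R^n$. Choose a $d$-dimensional affine subspace of $\cV$ through $v$ on which $\nu$ modulo $W$ has rank $d$ at $v$. Lemma \ref{reg} and Proposition \ref{fill} give a wedge. The discs which cover it lie in a prescribed neighborhood of $p$, because $\|f_{q,v}-q\|\le2\|v\|$.
\end{proof}

\subsection{Transport along CR curves}

For $P=(q,\kappa b)$ and $X\in H_qE$, define a real matrix $\Theta_P(X)$ by
\begin{equation}\label{Theta}
\Theta_P(X)\,\theta_q(Y)=-b\,\omega_q(X,Y),\qquad Y\in\R^n .
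\end{equation}
This makes sense because $\theta_q$ is invertible on $\R^n$. The map $v\mapsto Kv(0)$ sends $\cV$ onto $W+iW$. Fix an $\R$-linear right inverse $e\mapsto v_e$.

\begin{lemma}\label{step}
Uniformly for $P$ near $P_0$, we have
$$F_{P,v_e}(0)=P+\bigl(X,\kappa\Theta_P(X)\bigr)+O(|e|^2),\qquad X=\Lambda_q^{-1}e .$$
\end{lemma}

\begin{proof}
We solve the system with coefficients frozen at $P$. In this proof $J$, $\omega$ and $\sigma$ are evaluated at $q$. The map $h=\Lambda_q^{-1}Kv_e$ takes values in $H_qE$. It satisfies $h_t=Jh_s$, and $\Im h=v_e$ on $\R$. Put
$$\beta^1Y=\Theta_P(h)\Im Y,\qquad \beta^2Y=t\,b\,\sigma(h_s,Y),\qquad Y\in\C^n .$$
For $Y\in\R^n$, formulas (\ref{Theta}) and (\ref{types}) give
$$(\beta^1_t-\beta^1_sJ)Y=-\Theta_P(h_s)\theta_q(Y)=b\,\omega(h_s,Y),$$
$$(\beta^1_t-\beta^1_sJ)JY=\Theta_P(Jh_s)\theta_q(Y)=b\,\omega(h_s,JY).$$
Since $h_{st}=Jh_{ss}$, formula (\ref{types}) also gives $\beta^2_t-\beta^2_sJ=b\,\sigma(h_s,\cdot)$. So $\beta=\beta^1+\beta^2$ satisfies $\beta_t-\beta_sJ=b\,d\theta_q(h_s,\cdot)$, which is the frozen equation (\ref{adj}). On $\R$ the matrix of $\beta$ is $\Theta_P(h)$, which is real.

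Identify $\beta$ with its matrix and put $G=P+(h,\kappa\beta)$. Then $G$ satisfies (\ref{bc}) and $G_t=B(P)G_s$. The function $t(Kv_e)'$ vanishes at $\infty$, and its gradient is bounded and $O(|\zeta|^{-2})$. Hence $\|G-P\|\le C|e|$ and $\|\cD G\|_\cG\le C|e|^2$. Now apply (\ref{stab}) and evaluate at $0$.
\end{proof}

\begin{proposition}\label{transport}
{\rm(i)} If $V\ne\R^n$, then all sufficiently short CR curves starting at $p$ are Levi singular.

{\rm(ii)} If $V=W$, then $E$ has a flat leaf through $p$.
\end{proposition}

\begin{proof}
For $\ell<\varepsilon$, let $S(\ell)$ be the closure of $\{F_{P_0,v}(0):\|v\|\le\ell\}$. Since $a_v(0)W\subset V$, we have
\begin{equation}\label{incl}
bW\subset V\qquad\text{for every }(q,\kappa b)\in S(\ell).
\end{equation}
Apply Lemma \ref{glue} with $\mu_k(\zeta)=k\zeta$ and evaluate at $0$. Together with the continuity of $F_{P,v'}$ in $P$, this gives
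\begin{equation}\label{chain}
P\in S(\ell)\ \Longrightarrow\ F_{P,v'}(0)\in S(\ell+\|v'\|).
\end{equation}

Let $\gamma$ be a short CR curve starting at $p$. Let $b(\tau)$ solve $b'=\Theta_{(\gamma,\kappa b)}(\gamma')$ with $b(0)=I$, that is,
\begin{equation}\label{ode}
b'\,\theta(Y)+b\,\omega(\gamma',Y)=0,\qquad Y\in\R^n .
\end{equation}
This equation is linear, and $b(\tau)$ is invertible. For $j=1,\dots,k$ put
$$e_j=\int_{(j-1)/k}^{j/k}\Lambda_\gamma\gamma'\,d\tau,\qquad P_j=F_{P_{j-1},v_{e_j}}(0).$$
By (\ref{chain}), all the $P_j$ lie in $S(\ell)$ with $\ell=C\operatorname{length}(\gamma)<\varepsilon$. By Lemma \ref{step}, they form an Euler scheme, with errors $O(k^{-2})$ at each step, for the differential equation
$$P'=\bigl(X,\kappa\Theta_P(X)\bigr),\qquad X=\Lambda_q^{-1}\Lambda_{\gamma(\tau)}\gamma'(\tau).$$
The solution of this equation starting at $P_0$ is $(\gamma,\kappa b)$. Letting $k\to\infty$, we get $(\gamma(\tau),\kappa b(\tau))\in S(\ell)$. By (\ref{incl}), $b(\tau)W\subset V$ for all $\tau$.

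Take a row vector $c_0\in V^\perp$ and put $c=c_0b$. Then $c$ and $c'$ lie in $W^\perp$, so $c'\theta$ vanishes on $HE$. By (\ref{ode}), $c\,\omega(\gamma',Y)=0$ for $Y\in H'_{\gamma(\tau)}$. This holds for every short CR curve. We can stop $\gamma$ at the time $\tau$ and continue it in any direction $X\in H_{\gamma(\tau)}E$, without changing $c(\tau)$. Therefore $c(\tau)\omega(X,Y)=0$ for all such $X$ and all $Y\in H'_{\gamma(\tau)}$. By (\ref{types}) and (\ref{split}),
\begin{equation}\label{goh}
c(\tau)\,\omega=0\quad\text{on }H_{\gamma(\tau)}E .
\end{equation}
Thus $c'\theta+c\,\omega(\gamma',\cdot)$ vanishes on $HE$ as well as on $\R^n$, hence on $TE$. Taking $c_0\ne0$ proves (i).

If $V=W$, then $c_0\mapsto c_0b(1)$ is a bijection of $W^\perp$. By (\ref{goh}), the Levi form of $E$ vanishes at the endpoint of every short CR curve starting at $p$. The submanifold of Lemma \ref{orbit} is then a flat leaf.
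\end{proof}

\section{The case of intermediate rank}

It remains to treat the case $W\ne V\ne\R^n$, which occurs only for $d\ge2$. In this section $J$, $E$ and the adapted coordinates are real analytic, and (\ref{system}) is the Cauchy--Riemann equation.

\subsection{The Bishop equation in the Wiener algebra}

We need discs with rapidly oscillating boundary values, and these are not small in $\cX$. Let $\A$ be the Banach algebra of functions $g(s)=\int\hat g(\xi)e^{i\xi s}d\xi$ with the norm $\int|\hat g|$. Put $\cG'=L^1(\R_+,\A)$, where $t$ is the variable in $\R_+$. Let $\cX'$ consist of the continuous maps $F:[0,\infty)\to\A$ which tend to $0$ at infinity and satisfy $\nabla F\in\cG'$. Its norm is
$$\|F\|'=\sup_t\|F\|_\A+\|\nabla F\|_{\cG'} .$$
This norm is invariant under real translations and dilations. The elements of $\cX'$ are continuous on $\overline\D$ and vanish at $\infty$.

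Conversely, if $F\in C^2(\overline\D)$ and $F(\infty)=0$, then $\|F\|'\le C\|F\|_{C^2(\overline\D)}$. This follows from the bounds $|\nabla^jF|\le C\|F\|_{C^2(\overline\D)}|\zeta+i|^{-1-j}$ for $j\le2$ and the inequality $\|g\|_\A^2\le C\|g\|_{L^2}\|g'\|_{L^2}$.

The Fourier transform of $Kv$ in $s$ is $2i\hat v(\xi)e^{-\xi t}$ for $\xi>0$ and zero for $\xi<0$. Hence $\|Kv\|'\le C\|v\|_\A$. For $g\in\cG'$ define $F=Tg$ by
\begin{align*}
\hat F(\xi,t)&=2i\int_t^\infty e^{\xi(y-t)}\hat g(\xi,y)\,dy, &&\xi<0,\\
\hat F(\xi,t)&=e^{-\xi t}\,\overline{\hat F(-\xi,0)}-2i\int_0^te^{-\xi(t-y)}\hat g(\xi,y)\,dy, &&\xi>0 .
\end{align*}
Then $\db F=g$, and $F$ is real on $\R$. Moreover,
$$\sup_t|\hat F(\xi,t)|+\int_0^\infty|\xi\hat F(\xi,t)|\,dt\le C\int_0^\infty\bigl(|\hat g(\xi,t)|+|\hat g(-\xi,t)|\bigr)dt .$$
Since $\hat F_t=-\xi\hat F-2i\hat g$, the operator $T:\cG'\to\cX'$ is bounded. Expanding $A$ in a power series, we see that (\ref{quad}) holds in the new norms. Therefore Lemma \ref{solve} with $P=0$, including (\ref{stab}), holds in $\cX'$. For $v\in\cV$ with $\|v\|_\A$ small, call the solution $\tilde f_v$.

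\begin{lemma}\label{wiener}
If $v\in\cV$ and $\|v\|_\A$ is small enough, then $\tilde f_v$ is smooth on $\overline\D$ and $\nu(\tilde f_v)\in V$.
\end{lemma}

\begin{proof}
The map $v\mapsto\tilde f_v$ is Lipschitz and commutes with translations and dilations. So $f=\tilde f_v$ satisfies
$$|f(\zeta+h)-f(\zeta)|+|f(e^h\zeta)-f(\zeta)|\le C_v|h|$$
for small real $h$. Thus $f_s$ and $sf_s+tf_t=(s+tJ(f))f_s$ are bounded, and $|\nabla f|\le C/(1+|\zeta|)$. The function $m(t)=\sup_s|\nabla f|$ is integrable, and
$$\int_\R|\nabla f|^2ds\le\int_\R\min\bigl(m(t),C/|s|\bigr)^2ds=4Cm(t).$$
So $f$ has finite Dirichlet integral.

The proof of Lemma \ref{reg} now applies with $\cX'$ in place of $\cX$ and with $k\ge2$. It shows that $f$ is smooth and that $\lambda\mapsto\tilde f_{\lambda v}\in C^{2,1/2}(\overline\D)$ is analytic on $[0,1]$. For small $\lambda$ this disc is small in $\cX$. It then equals $f_{\lambda v}$, and $\nu(\tilde f_{\lambda v})\in V$. By analyticity the inclusion persists up to $\lambda=1$.
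\end{proof}

\subsection{Discs attached to the centers of Bishop discs}

\begin{lemma}\label{RH}
Let $F$ be a $J$-holomorphic disc, smooth on $\overline\D$, with $F(\infty)=0$ and $F(s)\in\R^n$ for $|s|\ge2$. Let $\Phi(s,w)$ be a smooth map on $\R\times\{|w|\le1\}$ which vanishes for $w=0$ and for $|s|\ge2$. Suppose that $w\mapsto F(s)+\Phi(s,w)$ is a Bishop disc of $E$ for every $s\in\R$. If the $C^4$ norms of $F$ and $\Phi$ are small enough, then $\nu(F)\in V$.
\end{lemma}

\begin{proof}
Let $g(s,\vartheta)=\sum g_k(s)e^{ik\vartheta}$ vanish for $|s|\ge2$. By the Cauchy--Schwarz inequality and Plancherel's theorem,
\begin{equation}\label{osc}
\|g(s,Ns)\|_\A\le\sum_k\|g_k\|_\A\le C\|g\|_{C^2},
\end{equation}
with $C$ independent of $N$.

Put $\phi(s,\vartheta,y)=\Phi(s,e^{i\vartheta-y})$. Since $\Phi(s,0)=0$, the function $\phi$ and its derivatives up to order three are bounded by $Ce^{-y}\|\Phi\|_{C^4}$. Define
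$$G_N(\zeta)=F(\zeta)+\Phi(s,e^{iN\zeta})=F(\zeta)+\phi(s,Ns,Nt).$$
By (\ref{osc}), $\|G_N\|'\le C(\|F\|_{C^4}+\|\Phi\|_{C^4})$ uniformly in $N\ge1$.

We have $\phi_y=J(F(s)+\phi)\phi_\vartheta$. Hence, writing $G=G_N$,
\begin{align*}
G_t-J(G)G_s={}&[J(F)-J(G)]F_s-J(G)\phi_s\\
&+N\bigl[J(F(s)+\phi)-J(F(\zeta)+\phi)\bigr]\phi_\vartheta .
\end{align*}
For fixed $t$ the right-hand side has the form $g(s,Ns)$, where $g$ vanishes for $|s|\ge2$. Since $\|F(\cdot+it)-F\|_{C^2[-2,2]}\le Ct$, we have $\|g\|_{C^2}\le C(1+Nt)e^{-Nt}$. By (\ref{osc}), $\|\cD G_N\|_{\cG'}=O(1/N)$.

The map $G_N$ sends $\R$ to $E$ and is real for $|s|\ge2$. So $v_N=\Im G_N|_\R$ belongs to $\cV$ and is small in $\A$. By (\ref{stab}), $\tilde f_{v_N}-G_N\to0$ uniformly. Therefore $\tilde f_{v_N}\to F$ uniformly on $\{|\zeta|\ge3\}$, where all these discs have real boundary values. By (R) the convergence is $C^1$ near $\infty$. Lemma \ref{wiener} gives $\nu(F)=\lim\nu(\tilde f_{v_N})\in V$.
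\end{proof}

\subsection{Enlarging the submanifold}

\begin{proposition}\label{enlarge}
Suppose $W\ne V\ne\R^n$. Then there are a real analytic generic germ $E_1\supset E$ of dimension $\dim E+1$, and analytic coordinates adapted to $E_1$, such that the corresponding space of directions $V^1$ is contained in $V$.
\end{proposition}

\begin{proof}
\emph{Step 1: an analytic family of discs.} Choose $v_0\in\cV$ with $\|v_0\|<\varepsilon$ and $\nu(v_0)\notin W$. By Lemma \ref{reg}, $\nu(\tau v_0)\notin W$ for all small $\tau\ne0$. Put
$$g(q,\tau,w)=f_{q,\tau v_0}(-1/w),\qquad w\in\overline\HH\cup\{\infty\}.$$
We claim that $g$ extends analytically to a neighborhood of $(0,0,0)$ in $E\times\R\times\C$.

For real $w$ we use the parameter trick of Angenent \cite{An}. For the moment, normalize the discs by prescribing $x=\Re g|_{w=\infty}$ instead of $\Re g|_{w=0}$. Let $\chi_0$ be a real cutoff function equal to $1$ near $w=0$. Take its support in a small disc, on whose diameter the boundary condition reads $\Im g=\Im q$. For small real $h$, the map $w\mapsto g(w+h\chi_0(w))$ satisfies the same boundary condition and normalization as $g$. It solves an equation whose coefficients depend rationally on $h$.

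At $(x,\Im q,\tau,h)=0$ the linearization of this problem is the invertible Schwarz problem for $\db$. By the analytic implicit function theorem in $C^{1,1/2}(\overline\D)$, the value of the solution at $w=0$, which is $g|_{w=h}$, is analytic in $(x,\Im q,\tau,h)$. In particular $\Re q=\Re g|_{w=0}$ is an analytic function of $(x,\Im q,\tau)$, equal to $x$ for $\tau=0$. So $g(q,\tau,h)$ is analytic in $(q,\tau,h)$.

The Cauchy--Kovalevskaya theorem, with $(q,\tau)$ as parameters, now gives an analytic solution of the Cauchy--Riemann equation with these values for real $w$. Its difference with $g$, extended by zero to $\Im w<0$, is a Lipschitz solution of a linear Cauchy--Riemann system with a smooth structure and a bounded zero order term. By unique continuation for such systems \cite[Section 2.3]{MS}, the difference vanishes. This proves the claim.

Thus $\Xi(q,\tau,r)=g(q,\tau,ir)$ is analytic near $0\in E\times\R\times\R$, and
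\begin{equation}\label{Xi}
\Xi(q,0,r)=\Xi(q,\tau,0)=q,\qquad \partial_r\Xi(0,\tau,0)=i\nu(\tau v_0).
\end{equation}

\emph{Step 2: an auxiliary boundary problem.} Fix $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Consider data $(u,\tau,r)$, where $u\in C^{4,1/2}(b\D,W)$ is supported in $[-1,1]$, $\tau\in\R$, and $r\in C^{4,1/2}(b\D,\R)$. We look for a $J$-holomorphic disc $F\in C^{4,1/2}(\overline\D)$ and a function $x\in C^{4,1/2}(b\D,\R^n)$, both vanishing at $\infty$, such that
\begin{equation}\label{outer}
F(s)=\Xi\bigl(x(s)+iu(s),\,\tau\chi(s),\,r(s)\bigr),\qquad s\in\R .
\end{equation}
The linearization at zero is $(F,x)\mapsto(\db F,F|_{b\D}-x)$. It is invertible when $F$, $x$ and the second component are required to vanish at $\infty$. So there is a ball $\mathcal B$ about zero in the space of data on which the problem has a unique small solution, depending analytically on the data. For smooth data the solution is smooth, by (R). By (\ref{Xi}), $F(s)=x(s)\in\R^n$ for $|s|\ge2$. Hence $\nu(F)$ is defined and is analytic on $\mathcal B$.

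We claim that
\begin{equation}\label{claim}
\nu(F)\in V\qquad\text{for all smooth data in }\mathcal B .
\end{equation}
Fix a small constant $r_0>0$ with $(0,0,r_0)\in\mathcal B$. By analyticity along segments, it suffices to consider smooth data close to $(0,0,r_0)$. For such data $r>0$, and we put
$$\Phi(s,w)=g\Bigl(x(s)+iu(s),\,\tau\chi(s),\,ir(s)\frac{1-w}{1+w}\Bigr)-F(s),\qquad |w|\le1 .$$
This map is smooth. It vanishes for $w=0$ by (\ref{outer}), and for $|s|\ge2$ because $g(q,0,\cdot)\equiv q$. Each $F(s)+\Phi(s,\cdot)$ is a Bishop disc of $E$. At $(0,0,r_0)$ the solution is $F=0$, $x=0$. So $F$ and $\Phi$ tend to zero in $C^4$ as the data tend to $(0,0,r_0)$. Lemma \ref{RH} gives (\ref{claim}).

\emph{Step 3: the submanifold $E_1$.} Fix a small $\tau_0\ne0$ with $(0,\tau_0,0)\in\mathcal B$. Put $\eta=\nu(\tau_0v_0)\in V\setminus W$ and $W_1=W\oplus\R\eta$. Define
$$\Psi(q+ir\eta+il)=\Xi(q,\tau_0,r)+il,\qquad q\in E,\ r\in\R,\ l\in\R^n,\ l\perp W_1 .$$
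By (\ref{Xi}), $\Psi$ is the identity on $E$ and $d\Psi(0)=I$. So $E_1=\Psi(\R^n+iW_1)$ is an analytic generic germ containing $E$, and $\Psi^{-1}$ gives coordinates adapted to it. Denote by $f^1_v$ and $\nu^1$ the discs and directions of $E_1$ in these coordinates.

Let $v=u+r\eta\in C_c^\infty(\R,W_1)$, with $u\in\cV$. A dilation of $\zeta$ multiplies $\nu^1$ by a positive constant, so we may assume that $v$ is supported in $[-1,1]$. For small $\lambda$, the disc $F=\Psi\circ f^1_{\lambda v}$ is small in $C^{4,1/2}$. Its boundary values are $\Xi(x+i\lambda u,\tau_0,\lambda r)$ with $x=\Re f^1_{\lambda v}$. Since $r=0$ wherever $\chi\ne1$, formula (\ref{Xi}) allows us to replace $\tau_0$ by $\tau_0\chi$ here. Thus $F$ solves (\ref{outer}) with the data $(\lambda u,\tau_0,\lambda r)\in\mathcal B$.

By (\ref{claim}), $\nu^1(\lambda v)=\nu(F)\in V$ for small $\lambda$. By Lemma \ref{reg} applied to $E_1$, this persists as long as $f^1_{\lambda v}$ is defined. Hence $V^1\subset V$.
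\end{proof}

\section{The case of a flat leaf}

We return to $C^\infty$ data. The next proposition extends the result of \cite{KS}, which is the case of a hypersurface $E'=Y$.

\begin{proposition}\label{barrier}
Let $E'=\{\rho'=0\}$ be a generic submanifold of positive codimension with a flat leaf $Y=\{\rho'=0,\ \varphi=0\}$ through $p$, where $(\rho',\varphi)$ is a submersion. Then there are $\epsilon>0$ and a neighborhood $U$ of $p$ such that every Bishop disc of $E'$ contained in $U$ lies in
$$\{|\rho'|^2\le\epsilon|\varphi|^2\}.$$
(If $Y$ is open in $E'$, the function $\varphi$ is absent and this set is $E'$.) Moreover, if $E\subset E'$ is generic and $p\in E$, then the Bishop discs of $E$ do not fill a wedge at $p$.
\end{proposition}

\begin{proof}
Put $r=(\rho',\varphi)$. If $X$ is a section of $HE'$, then $X$ and $JX$ are tangent to $Y$, so $L(r)(X)=dr(J[X,JX])$ on $Y$. The Levi form of $E'$ vanishes on $Y$. Hence $[X,JX]\in HE'$ there, and $L(r)(X)=0$.

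Thus, at the points of $Y$, both $d\varphi$ and $L(r)$ vanish on the kernel of $(d\rho',\theta_{\rho'})$. This pair has constant rank, and $|r|$ is comparable to the distance from $Y$. So along any $J$-holomorphic disc $f$ near $p$ we have
\begin{equation}\label{ineq}
|\nabla\varphi|\le C\bigl(|\nabla\rho'|+|r||\nabla f|\bigr),\qquad
|\Delta r|\le C\bigl(|\nabla\rho'|+|r||\nabla f|\bigr)|\nabla f| .
\end{equation}
Here and below functions are composed with $f$, and the constants do not depend on $f$. In coordinates with $p=0$ and $J(0)=i$ we have $|\Delta f|\le C|\nabla f|^2$. Hence $\Delta|f|^2\ge|\nabla f|^2$ near $p$.

Fix $\epsilon$ with $8\epsilon C^2\le1$, where $C$ is the constant in (\ref{ineq}). Put
$$u=|\rho'|^2-\epsilon|\varphi|^2+C_0|z|^2|\rho'|^2 .$$
We will choose $C_0$ below, and then $U$ so small that $C_0|z|^2\le1$ on $U$. On the set $\{u>0\}$ we then have $|r|^2\le(1+2/\epsilon)|\rho'|^2$. Write $x=|\nabla\rho'|$ and $y=|\rho'||\nabla f|$. On this set (\ref{ineq}) gives
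$$\Delta\bigl(|\rho'|^2-\epsilon|\varphi|^2\bigr)\ge x^2-C_1y^2,\qquad
\Delta\bigl(|z|^2|\rho'|^2\bigr)\ge y^2-C_2|z|(x^2+y^2),$$
where $C_1$ and $C_2$ do not depend on $C_0$. Take $C_0=C_1+1$, and require also that $C_0C_2|z|\le1$ on $U$. Then $u\circ f$ is subharmonic where it is positive. Since $u\le0$ on $E'$, the maximum principle gives $u\circ f\le0$ for every Bishop disc of $E'$ in $U$. This proves the first assertion.

The Bishop discs of $E$ are Bishop discs of $E'$. So those contained in $U$ avoid $\Sigma\setminus E'$, where $\Sigma=\{\varphi=0\}$. Since $E$ is generic, $T_pE'=T_pE+H_pE'$. Also $H_pE'\subset T_p\Sigma$, and $\Sigma$ is transverse to $E'$. Hence $\Sigma$ is transverse to $E$.

Consequently, for any nonempty open cone $\Gamma$, the vectors $X\in T_p\Sigma$ with $d\rho(X)\in\Gamma$ form a nonempty open set. One of them satisfies $d\rho'(X)\ne0$. A curve in $\Sigma$ which leaves $p$ in this direction enters both the wedge and $\Sigma\setminus E'$. So no wedge is covered.
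\end{proof}

{\bf Example 2.} We keep the notation of Example 1. Let $\mathbb B_j\subset\C^2$, $j\ge1$, be the ball with center $(0,-i2^{-j})$ and radius $2^{-j}/10$. Let $\psi\ge0$ be smooth and positive exactly on the union of these balls. On a Bishop disc of $E$ the function $\varrho$ is superharmonic, hence nonnegative. So $\psi=0$ on the disc, and $\Im z_3=0$ on it. Thus no wedge is filled.

We show that nevertheless no $E'\supset E$ has a flat leaf through $0$. Suppose the contrary. The Levi form of $\varrho$ on $H_0E$ is nonzero, while that of $\Im z_3$ is zero. So $E'$ must be a hypersurface $\Im z_3=h(z_1,z_2,\Re z_3)$ with $dh(0)=0$. A $J_\psi$-complex hypersurface through $0$ in $E'$ would be a graph $z_3=g(z_1,z_2)$ with $\db g=\psi\,d\bar z_1$. This is impossible, because $\psi_{\bar z_2}\not\equiv0$ on each $\mathbb B_j$.

So $E'$ is Levi-flat near $0$. By Proposition \ref{barrier} it contains its small Bishop discs. These include the discs of $E$ on which $z_2$ and $z_3$ are constant, so $h=0$ where $\varrho\ge0$. Let $O$ be the complement of $\operatorname{supp}\psi$ in a small ball about $0\in\C^2$. It is connected. Over $O$ the structure is standard, so $E'$ is foliated there by holomorphic graphs. By unique continuation, $h=0$ over $O$.

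For large $j$ consider the $J_\psi$-holomorphic disc with $z_1=2^{-j}\zeta/5$, $z_2=-i2^{-j}$, $z_3(1)=0$, and $z_3$ real on the unit circle. It is a small Bishop disc of $E'$, so it lies in $E'$. Then $z_3$ is real and holomorphic for $|\zeta|>1/2$, hence constant there. Stokes' formula gives $\iint_\D\db z_3\,dA=0$. This contradicts the fact that $\db z_3=2^{-j}\psi/5$ is nonnegative and not identically zero.

\subsection{Proof of the main results}

{\bf Proof of Theorem \ref{hyp}.} A flat leaf of a hypersurface has dimension $2n-2$ or $2n-1$. In the first case it is a $J$-complex hypersurface, and in the second it is a Levi-flat open subset. Conversely, both of these are flat leaves: along a $J$-complex hypersurface in $E$, brackets of sections of $HE$ stay in $HE$.

If there is a flat leaf through $p$, then no one-sided neighborhood is filled, by Proposition \ref{barrier} with $E'=E$. If no one-sided neighborhood is filled, then $V\ne\R^n$ by Proposition \ref{full}. Since $W\subset V$ and $\dim W=n-1$, we get $V=W$. Proposition \ref{transport}(ii) gives a flat leaf through $p$. \qed

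\medskip
{\bf Proof of Theorem \ref{smooth}.} By Proposition \ref{transport}(i), the hypothesis forces $V=\R^n$. Proposition \ref{full} then applies. \qed

\medskip
{\bf Proof of Theorem \ref{analytic}.} The ``only if'' part, for $C^\infty$ data, is Proposition \ref{barrier}. Suppose that the data are real analytic and that the Bishop discs do not fill a wedge at $p$. Then $V\ne\R^n$ by Proposition \ref{full}. As long as $V\ne W$, apply Proposition \ref{enlarge}. Each step raises $\dim W$ by one and does not raise $\dim V$. After at most $d-1$ steps we reach a real analytic generic germ $E'\supset E$ whose spaces satisfy $W'=V'\ne\R^n$. It has positive codimension, and by Proposition \ref{transport}(ii) it has a flat leaf through $p$. \qed

\begin{thebibliography}{99}

\bibitem{An} S. Angenent, Nonlinear analytic semiflows, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990), 91--107.

\bibitem{BR} M. S. Baouendi and L. P. Rothschild, Cauchy--Riemann functions on manifolds of higher codimension in complex space, Invent. Math. 101 (1990), 45--56.

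\bibitem{BRT} M. S. Baouendi, L. P. Rothschild and J.-M. Tr\'epreau, On the geometry of analytic discs attached to real manifolds, J. Differential Geom. 39 (1994), 379--405.

\bibitem{BK} F. Bertrand and U. Kuzman, On the envelope of Poisson functional on almost complex manifolds, arXiv:2311.04317.

\bibitem{Bi} E. Bishop, Differentiable manifolds in complex Euclidean space, Duke Math. J. 32 (1965), 1--21.

\bibitem{CST} B. Coupet, A. Sukhov and A. Tumanov, Proper $J$-holomorphic discs in Stein domains of dimension 2, Amer. J. Math. 131 (2009), 653--674.

\bibitem{Gr} M. Gromov, Pseudo holomorphic curves in symplectic manifolds, Invent. Math. 82 (1985), 307--347.

\bibitem{He} F. H\'elein, Harmonic maps, conservation laws and moving frames, 2nd ed., Cambridge University Press, 2002.

\bibitem{IR} S. Ivashkovich and J.-P. Rosay, Schwarz-type lemmas for solutions of $\db$-inequalities and complete hyperbolicity of almost complex manifolds, Ann. Inst. Fourier 54 (2004), 2387--2435.

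\bibitem{IS} S. Ivashkovich and A. Sukhov, Schwarz reflection principle, boundary regularity and compactness for $J$-complex curves, Ann. Inst. Fourier 60 (2010), 1489--1513.

\bibitem{KS} N. Kruzhilin and A. Sukhov, Pseudoholomorphic discs attached to CR-submanifolds of almost complex spaces, Bull. Sci. Math. 129 (2005), 398--414.

\bibitem{LL} Z. Lei and F. Lin, Global mild solutions of Navier--Stokes equations, Comm. Pure Appl. Math. 64 (2011), 1297--1304.

\bibitem{MS} D. McDuff and D. Salamon, $J$-holomorphic curves and symplectic topology, 2nd ed., Amer. Math. Soc., 2012.

\bibitem{Mo} R. Montgomery, A tour of subriemannian geometries, their geodesics and applications, Amer. Math. Soc., 2002.

\bibitem{Po} E. Poletsky, Holomorphic currents, Indiana Univ. Math. J. 42 (1993), 85--144.

\bibitem{ST1} A. Sukhov and A. Tumanov, Filling hypersurfaces by discs in almost complex manifolds of dimension 2, Indiana Univ. Math. J. 57 (2008), 509--544.

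\bibitem{ST2} A. Sukhov and A. Tumanov, Filling real hypersurfaces by pseudoholomorphic discs, J. Geom. Anal. 18 (2008), 632--649; arXiv:0710.3175.

\bibitem{Su} H. Sussmann, Orbits of families of vector fields and integrability of distributions, Trans. Amer. Math. Soc. 180 (1973), 171--188.

\bibitem{Tr1} J.-M. Tr\'epreau, Sur le prolongement holomorphe des fonctions CR d\'efinies sur une hypersurface r\'eelle de classe $C^2$ dans $\C^n$, Invent. Math. 83 (1986), 583--592.

\bibitem{Tr2} J.-M. Tr\'epreau, Sur la propagation des singularit\'es dans les vari\'et\'es CR, Bull. Soc. Math. France 118 (1990), 403--450.

\bibitem{Tu1} A. Tumanov, Extension of CR-functions into a wedge from a manifold of finite type, Mat. Sb. 136 (1988), 128--139.

\bibitem{Tu2} A. Tumanov, Connections and propagation of analyticity for CR functions, Duke Math. J. 73 (1994), 1--24.

\end{thebibliography}

\end{document}
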